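\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dt}{\partial_t}
\newcommand{\ze}{\zeta^\epsilon}
\newcommand{\ue}{u^\epsilon}
\newcommand{\cK}{\mathcal{K}}

\title[Calmed Navier-Stokes by contraction]{Calmed 3D Navier-Stokes Equations: Global Well-Posedness by a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enlow, Larios, and Wu proved that the three-dimensional Navier-Stokes equations become globally well-posed when the advecting velocity is passed through a bounded Lipschitz ``calming function.'' We give a short proof of their theorem, in both the advective and the rotational form. The solution is obtained on an arbitrary time interval by one application of the Banach fixed point theorem. The inequality that gives the contraction also gives continuous dependence and uniqueness among weak solutions. No Galerkin scheme, compactness argument, or continuation in time is needed. We then deduce the other theorems of their paper, including convergence to Navier-Stokes under a weaker regularity hypothesis.
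\end{abstract}

\maketitle

\section{Introduction}

\noindent
How much machinery does it take to solve the Navier-Stokes equations once the advecting velocity has been made bounded? Enlow, Larios, and Wu \cite{ELW} introduced such a modification, which they call ``calming,'' and proved that it is globally well-posed in three dimensions. They construct weak solutions by Galerkin approximation, pass to the limit with the Banach-Alaoglu and Aubin-Lions theorems, and then prove regularity and uniqueness by further estimates. In this note we show that Picard iteration suffices.

The proof rests on three observations.
\begin{itemize}
\item The calmed nonlinearity of any weak solution is square integrable in space and time. It can therefore be treated as a force in the linear Stokes problem, and regularity requires no separate argument.
\item This force grows at most linearly in $\|\nabla u\|_{L^2}$, so the iteration preserves an explicit bound $\|\nabla u(t)\|_{L^2}^2\le ae^{bt}$.
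\item Under this bound, the iteration is a contraction for a norm with a second exponential weight. The same inequality compares any weak solution with the fixed point.
\end{itemize}

Let $\Omega\subset\R^3$ be a bounded domain with $C^2$ boundary, and let $\nu>0$ and $0<T<\infty$. The calmed Navier-Stokes equations and the calmed rotational Navier-Stokes equations are, respectively,
\begin{align}
\dt u+(\ze(u)\cdot\nabla)u+\nabla p&=\nu\Delta u+f,\label{cNSE}\\
\dt u+(\nabla\times u)\times\ze(u)+\nabla\pi&=\nu\Delta u+f,\label{crNSE}
\end{align}
posed in $\Omega\times(0,T)$ together with
\[
\nabla\cdot u=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0.
\]
A typical choice is $\ze(x)=x/(1+\epsilon|x|)$. Replacing $\ze$ by the identity gives the Navier-Stokes equations (NSE).

\begin{remark}
Calming first appeared in \cite{ELW0}, for the Kuramoto-Sivashinsky equations. Truncations of the NSE by a global norm were studied earlier in \cite{YG,CRK}. After \cite{ELW}, Duan and Gu \cite{DG} proved well-posedness of \eqref{crNSE} with additive noise, again by the Galerkin method. Liu, Liu, Sun, and Xin \cite{LLSX} studied attractors in the periodic case and give further references.

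The devices used here are classical. Iteration around the Stokes problem is the method of Fujita and Kato \cite{FK}. Exponentially weighted norms are due to Bielecki \cite{B}. Bounding the iterates in a strong norm while contracting in a weak one is familiar from Kato \cite{K}. That linear growth prevents blow-up is also a standard principle for semilinear parabolic equations \cite[Section 3.3]{H}, where it is proved with fractional powers and continuation, for forces that are H\"older continuous in time. We use no theorem from these works. Our contribution is to arrange these devices into a direct proof for the calmed systems.
\end{remark}

\subsection{Main results}
Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free fields on $\Omega$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product, give $V$ the norm $\|\nabla\cdot\|$, and abbreviate $L^p(0,T;Y)$ to $L^pY$. Let $P_\sigma$ be the orthogonal projection of $L^2$ onto $H$, and let $A$ be the Stokes operator. As in \cite{ELW}, we treat both systems at once by setting
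\[
B(h,v)=P_\sigma\big((h\cdot\nabla)v\big)\quad\text{or}\quad B(h,v)=P_\sigma\big((\nabla\times v)\times h\big).
\]
With $N(v)=N_\epsilon(v)=B(\ze(v),v)$, either system reads
\begin{equation}\label{abstract}
\dt u+\nu Au+N(u)=f,\qquad u(0)=u_0.
\end{equation}
The NSE correspond to $N_0(v)=B(v,v)$. The following definitions are those of \cite{ELW}.

\begin{definition}\label{calming}
The maps $\ze:\R^3\to\R^3$, $\epsilon>0$, are \emph{calming functions} if:
\begin{enumerate}
\item $|\ze(x)-\ze(y)|\le|x-y|$ for all $x,y$;
\item $M=M_\epsilon:=\sup_x|\ze(x)|$ is finite for each $\epsilon$;
\item $|\ze(x)-x|\le C_0\epsilon^\alpha|x|^\beta$ for all $x$ and $\epsilon$, with fixed $C_0,\alpha>0$ and $\beta\ge1$.
\end{enumerate}
\end{definition}

These conditions are assumed throughout. They imply $\ze(0)=0$, and hence $|\ze(x)|\le|x|$.

\begin{definition}[Weak and strong solutions]
For $u_0\in H$ and $f\in L^2V'$, a \emph{weak solution} is a function $u\in C([0,T];H)\cap L^2V$ with $\dt u\in L^2V'$ that satisfies \eqref{abstract} in $L^2V'$. It is a \emph{strong solution} if, in addition, $\dt u\in L^2H$ and $u$ belongs to
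\[
X_T:=C([0,T];V)\cap L^2(0,T;H^2\cap V).
\]
\end{definition}

For $0\le t\le T$ we put
\[
\|u\|_{X_t}^2:=\sup_{0\le s\le t}\Big(\|\nabla u(s)\|^2+\nu\int_0^s\|Au\|^2\,d\tau\Big).
\]
This quantity is continuous and nondecreasing in $t$, and $\|\cdot\|_{X_T}$ is a complete norm on $X_T$. The main theorem contains Theorems 1.8 and 1.9 of \cite{ELW}.

\begin{theorem}[Global well-posedness of strong solutions]\label{main}
Let $\epsilon>0$, $u_0\in V$, and $f\in L^2H$. Set
\[
a=\|\nabla u_0\|^2+\frac2\nu\|f\|_{L^2H}^2,\qquad b=\frac{4M^2}{\nu}.
\]
\begin{enumerate}
\item[(a)] System \eqref{abstract} has a strong solution $u$ on $[0,T]$, and $\|u\|_{X_t}^2\le ae^{bt}$ for all $t\in[0,T]$.
\item[(b)] There is $\mu=\mu(\Omega,\nu,M,a,T)$ such that every weak solution $v$ with force $f$ and initial value $v_0\in H$ satisfies
\[
\|v(t)-u(t)\|^2\le e^{\mu t}\|v_0-u_0\|^2,\qquad 0\le t\le T.
\]
In particular, $u$ is the only weak solution with data $(u_0,f)$.
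\item[(c)] The map $u_0\mapsto u$ is Lipschitz from bounded subsets of $V$ into $X_T$.
\end{enumerate}
\end{theorem}

Its proof is contained in Sections \ref{prelim} and \ref{strong}. The later sections deduce the other theorems of \cite{ELW}, namely Theorems 1.7, 1.10, 1.11, 1.12, and 1.14 there.

\begin{theorem}[Global existence of weak solutions]\label{weak}
For every $\epsilon>0$, $u_0\in H$, and $f\in L^2V'$, system \eqref{abstract} has a weak solution on $[0,T]$.
\end{theorem}

In the next two theorems, $u_0\in V$ and $f\in L^2H$ are fixed, $\ue$ is the solution given by Theorem \ref{main}, and $\gamma:=\alpha/\max\{1,\beta-1\}$.

\begin{theorem}[Convergence]\label{conv}
Let $u$ be a strong solution of the NSE on $[0,T]$ with data $(u_0,f)$. There are $K,\epsilon_0>0$, depending only on $\Omega,\nu,T,C_0,\alpha,\beta$, and $\|u\|_{X_T}$, such that
\[
\|\ue-u\|_{X_T}\le K\epsilon^\gamma\qquad\text{for }0<\epsilon\le\epsilon_0.
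\]
If also $u\in L^\beta H^2$, the same holds with $\alpha$ in place of $\gamma$, and with $K$ depending in addition on $\|u\|_{L^\beta H^2}$.
\end{theorem}

The rate $\epsilon^\alpha$ is proved in \cite{ELW} under the stronger hypothesis $u\in L^{2\beta}H^2$. The proof there also takes $\epsilon$ small. When $\sup_{\epsilon\ge\epsilon_0}M_\epsilon<\infty$, as in all the examples of \cite{ELW}, Theorem \ref{main}(a) extends the estimate to every $\epsilon$, with a larger $K$.

\begin{theorem}[Existence of strong solutions to Navier-Stokes]\label{cauchy}
Suppose that $\|\nabla\ue(t)\|\le R_0$ for all $\epsilon>0$ and $t\in[0,T]$. Then $\ue$ converges in $X_T$, as $\epsilon\to0$, to a strong solution of the NSE. For any $R_0>\|\nabla u_0\|$, the hypothesis holds once $T>0$ is small enough.
\end{theorem}

Weak solutions with $u_0\in H$ are not known to be unique. We therefore state the attraction property below for all of them.

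\begin{theorem}[Energy identity and global attractor]\label{attr}
Consider the rotational system \eqref{crNSE}, and suppose that $\ze(x)$ is a scalar multiple of $x$ for every $x$. Then every weak solution satisfies
\begin{equation}\label{energy}
\tfrac12\tfrac{d}{dt}\|u\|^2+\nu\|\nabla u\|^2=\langle f,u\rangle,
\end{equation}
with $\|u\|^2$ absolutely continuous. Suppose also that $f\in H$ is independent of time, and let $\Sigma(t)$ be the solution semigroup on $V$. Then there is a nonempty set $\mathcal A\subset V$, compact in $H$, such that $\Sigma(t)\mathcal A=\mathcal A$ for all $t\ge0$ and $\operatorname{dist}_H(u(t),\mathcal A)\to0$ as $t\to\infty$. The convergence is uniform over all global weak solutions starting in a given bounded subset of $H$.
\end{theorem}

\section{Preliminaries}\label{prelim}

\noindent
The letter $C$ denotes constants depending only on $\Omega$ and $\nu$. The facts recalled here can be found in \cite{CF,T}.

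The operator $A:V\to V'$ is defined by $\langle Au,v\rangle=(\nabla u,\nabla v)$, and $\mathcal D(A)=\{v\in V:Av\in H\}$. There is an orthonormal basis $(e_j)$ of $H$ with $Ae_j=\lambda_je_j$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. The sum $\sum_j\lambda_j^k\langle v,e_j\rangle^2$ equals $\|v\|_{V'}^2$, $\|v\|^2$, $\|\nabla v\|^2$, $\|Av\|^2$ for $k=-1,0,1,2$, respectively. We write $P_m$ for the projection onto the span of $e_1,\dots,e_m$.

The Sobolev and H\"older inequalities give, for $v\in V$,
\begin{equation}\label{sob}
\|v\|_{L^6}\le C\|\nabla v\|,\qquad \|v\|_{L^3}\le C\|v\|^{1/2}\|\nabla v\|^{1/2}.
\end{equation}
Since $\partial\Omega$ is $C^2$, we have $\mathcal D(A)=H^2\cap V$ and $\|v\|_{H^2}\le C\|Av\|$. The Sobolev and Agmon inequalities then give, for $v\in\mathcal D(A)$,
\begin{equation}\label{agmon}
\|v\|_{L^\infty}+\|\nabla v\|_{L^3}\le C\|Av\|,\qquad \|v\|_{L^\infty}^2\le C\|\nabla v\|\,\|Av\|.
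\end{equation}

The following lemma on the linear Stokes problem is classical. We include its proof for completeness.

\begin{lemma}\label{stokes}
For $z_0\in H$ and $g\in L^2V'$, there is exactly one function $z=S(z_0,g)$ in $C([0,T];H)\cap L^2V$ with $\dt z+\nu Az=g$ in $L^2V'$ and $z(0)=z_0$. The function $\|z\|^2$ is absolutely continuous, and
\begin{equation}\label{lin0}
\tfrac12\tfrac{d}{dt}\|z\|^2+\nu\|\nabla z\|^2=\langle g,z\rangle.
\end{equation}
If $z_0\in V$ and $g\in L^2H$, then $z\in X_T$, $\dt z\in L^2H$, and
\begin{equation}\label{lin1}
\|z\|_{X_t}^2\le\|\nabla z_0\|^2+\frac1\nu\int_0^t\|g\|^2\,ds.
\end{equation}
\end{lemma}

\begin{proof}
The coefficients $c_j=(z,e_j)$ must solve $c_j'+\nu\lambda_jc_j=g_j:=\langle g,e_j\rangle$ with $c_j(0)=(z_0,e_j)$. This determines them. Multiplying by $2c_j$ and using Young's inequality gives
\[
c_j(t)^2+\nu\lambda_j\int_0^tc_j^2\,ds\le c_j(0)^2+\frac1{\nu\lambda_j}\int_0^tg_j^2\,ds.
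\]
Summing over $j$ shows that $\sum_jc_je_j$ converges in $C([0,T];H)\cap L^2V$. The integrated form of \eqref{lin0} holds for the partial sums, and hence for $z$. When $z_0\in V$ and $g\in L^2H$, multiply by $\lambda_j$ before summing to get convergence in $X_T$ and \eqref{lin1}. In both cases $\dt z=g-\nu Az$ lies in the stated space.
\end{proof}

In either form of the equations, $B(h,v)$ is the projection of a field bounded pointwise by $\sqrt2\,|h||\nabla v|$. Hence
\begin{equation}\label{growth}
\|N(v)\|\le\sqrt2\,M\|\nabla v\|.
\end{equation}
For differences we use, as in \cite{ELW}, the identity
\begin{equation}\label{split}
N(v)-N(u)=B\big(\ze(v),v-u\big)+B\big(\ze(v)-\ze(u),u\big).
\end{equation}
By \eqref{growth}, $N$ maps $L^2V$ into $L^2H$. So by Lemma \ref{stokes}, \emph{the weak solutions of \eqref{abstract} are exactly the fixed points in $L^2V$ of the map}
\[
\Phi(v):=S\big(u_0,\,f-N(v)\big),
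\]
\emph{and if $u_0\in V$ and $f\in L^2H$, every fixed point is a strong solution.}

\section{Strong Solutions}\label{strong}

\subsection{Proof of Theorem \ref{main}(a) and (b)}
The set
\[
\cK=\big\{v\in L^2V:\ \|\nabla v(t)\|^2\le ae^{bt}\text{ for a.e. }t\big\}
\]
is nonempty and closed in $L^2V$. For $v\in\cK$, estimates \eqref{lin1} and \eqref{growth} give
\begin{equation}\label{invariant}
\|\Phi(v)\|_{X_t}^2\le a+b\int_0^t\|\nabla v\|^2\,ds\le a+b\int_0^tae^{bs}\,ds=ae^{bt}.
\end{equation}
Thus $\Phi$ maps $\cK$ into itself.

Put $R^2=ae^{bT}$. Take any $u\in\cK$, $v\in L^2V$, and $z_0\in H$, and set
\[
w=v-u,\qquad z=S\big(z_0,\,N(u)-N(v)\big).
\]
By \eqref{split}, H\"older's inequality, \eqref{sob}, and Young's inequality,
\begin{align*}
|(N(u)-N(v),z)|
&\le\sqrt2\int_\Omega\big(M|\nabla w|+|w||\nabla u|\big)|z|\,dx\\
&\le\sqrt2\,\big(M\|\nabla w\|\,\|z\|+R\|w\|_{L^6}\|z\|_{L^3}\big)\\
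&\le C\|\nabla w\|\big(M\|z\|+R\|z\|^{1/2}\|\nabla z\|^{1/2}\big)\\
&\le\frac\nu8\|\nabla w\|^2+\frac\nu2\|\nabla z\|^2+\frac\mu2\|z\|^2,
\end{align*}
where $\mu=C(M^2+R^4)$. Insert this in \eqref{lin0}, multiply by $2e^{-\mu t}$, and integrate:
\begin{equation}\label{key}
e^{-\mu t}\|z(t)\|^2+\nu\int_0^te^{-\mu s}\|\nabla z\|^2\,ds
\le\|z_0\|^2+\frac\nu4\int_0^te^{-\mu s}\|\nabla w\|^2\,ds.
\end{equation}

First take $z_0=0$, so that $z=\Phi(v)-\Phi(u)$. Then \eqref{key} says that $\Phi$ is a contraction of $\cK$, with constant $\frac12$, for the norm
\[
\Big(\int_0^Te^{-\mu s}\|\nabla v\|^2\,ds\Big)^{1/2},
\]
which is equivalent to the norm of $L^2V$. Hence $\Phi$ has a fixed point $u\in\cK$. It is a strong solution, and \eqref{invariant} gives the bound in (a).

Now let $u$ be this fixed point, let $v$ be any weak solution with data $(v_0,f)$, and take $z_0=v_0-u_0$. Then $z=w$, so the last term of \eqref{key} is absorbed on the left. This proves (b). \qed

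\begin{remark}
Only Lemma \ref{stokes} and \eqref{sob} were used. Parts (a) and (b) therefore hold on every bounded open set, with $\mathcal D(A)$ in place of $H^2\cap V$, and for every bounded $1$-Lipschitz map $\ze$. The proof also shows that the iterates $\Phi^n(0)$ converge in $L^2V$ at the rate $O(2^{-n})$.
\end{remark}

\subsection{Proof of Theorem \ref{main}(c)}
Part (b) is the form of continuous dependence proved in \cite{ELW}. Part (c) follows from (a) and the case $r=0$ of the next lemma; compare \cite[Lemma 3.7]{LLSX}. The constants in the lemma do not depend on $\epsilon$.

\begin{lemma}\label{stab}
Let $u$ and $v$ be strong solutions of \eqref{abstract} with data $(u_0,f)$ and $(v_0,f+r)$, where $r\in L^2H$. If $\|u\|_{X_t}\le R$ and $\|v\|_{X_t}\le R$, then
\[
\|v-u\|_{X_t}\le\Lambda_R\big(\|\nabla(v_0-u_0)\|+\|r\|_{L^2H}\big),\qquad\Lambda_R:=Ce^{CR^2}.
\]
\end{lemma}

\begin{proof}
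Let $w=v-u$. By \eqref{split}, the bound $|\ze(v)|\le|v|$, \eqref{sob}, and \eqref{agmon},
\begin{equation}\label{lip}
\begin{aligned}
\|N(v)-N(u)\|&\le\sqrt2\,\big(\|v\|_{L^\infty}\|\nabla w\|+\|w\|_{L^6}\|\nabla u\|_{L^3}\big)\\
&\le C\big(\|Au\|+\|Av\|\big)\|\nabla w\|.
\end{aligned}
\end{equation}
So \eqref{lin1} gives, for $s\le t$,
\[
\|w\|_{X_s}^2\le\|\nabla w(0)\|^2+C\|r\|_{L^2H}^2+C\int_0^s\big(\|Au\|^2+\|Av\|^2\big)\|w\|_{X_\tau}^2\,d\tau.
\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Existence of Weak Solutions}

\noindent
For rough data we approximate the data and apply Theorem \ref{main}.

\subsection{Proof of Theorem \ref{weak}}
Let $u_k$ be the strong solution with data $(P_ku_0,P_kf)$. With $y=S(u_0,f)\in L^2V$, we have
\begin{equation}\label{approx}
u_k=P_ky-z_k,\qquad z_k:=S\big(0,N(u_k)\big).
\end{equation}
Put $\phi_k(t)=\int_0^t\|\nabla u_k\|^2\,ds$. By \eqref{lin1} and \eqref{growth}, $\|z_k\|_{X_t}^2\le\frac b2\phi_k(t)$, and so
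\[
\phi_k(t)\le2\|y\|_{L^2V}^2+b\int_0^t\phi_k\,ds.
\]
By Gr\"onwall's inequality, $\phi_k(T)$ is bounded in $k$. Hence $Az_k$ and $\dt z_k$ are bounded in $L^2H$.

For each $j$, the coefficients $(z_k,e_j)$ are thus bounded in $H^1(0,T)$. By the Arzel\`a-Ascoli theorem, there is a subsequence along which each of them converges uniformly. The tails are uniformly small, because
\[
\|(I-P_m)z_k\|_{L^2V}\le\lambda_{m+1}^{-1/2}\|Az_k\|_{L^2H}.
\]
So $z_k$ converges in $L^2V$ along this subsequence. Since $P_ky\to y$ in $L^2V$, we may assume that $u_k\to u$ in $L^2V$ and almost everywhere in $\Omega\times(0,T)$.

Apply \eqref{split} with $v=u_k$. In $L^2H$, the first term has norm at most $\sqrt2M\|u_k-u\|_{L^2V}$. The second tends to zero by dominated convergence, since $|\ze(u_k)-\ze(u)||\nabla u|\le2M|\nabla u|$. Thus $N(u_k)\to N(u)$ in $L^2H$, and \eqref{approx} gives $u=y-S(0,N(u))=\Phi(u)$. \qed

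\section{Convergence to Strong Solutions of the Navier-Stokes Equations}

\noindent
We regard a solution of the NSE as a solution of the calmed system with a slightly different force, and apply Lemma \ref{stab}. This is the usual robustness argument for strong solutions; see \cite{CCRT}. Below, $C_R$ may depend on $R,T,\Omega,\nu,C_0,\beta$.

\begin{lemma}\label{consist}
If $\|v\|_{X_T}\le R$, then
\[
\|N_\epsilon(v)-N_0(v)\|_{L^2H}\le C_R\min\big\{\epsilon^\alpha\|Av\|_{L^\beta H}^{\beta/2},\ \epsilon^\gamma\big\}.
\]
\end{lemma}

\begin{proof}
By condition (3) of Definition \ref{calming} and \eqref{agmon},
\[
\|N_\epsilon(v)-N_0(v)\|\le\sqrt2\,C_0\epsilon^\alpha\|v\|_{L^\infty}^\beta\|\nabla v\|\le C_R\epsilon^\alpha\|Av\|^{\beta/2}.
\]
Squaring and integrating gives the first bound. If $\beta\le2$, then $\gamma=\alpha$ and $\|Av\|_{L^\beta H}\le C_R$, so the second bound follows. If $\beta>2$, put $\theta=1/(\beta-1)$. Then
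\[
|\ze(x)-x|\le(2|x|)^{1-\theta}\big(C_0\epsilon^\alpha|x|^\beta\big)^\theta=2^{1-\theta}C_0^\theta\,\epsilon^\gamma|x|^2.
\]
So condition (3) also holds with exponents $(\gamma,2)$, and the previous case applies.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}
The function $u$ is a strong solution of \eqref{abstract} with force $f+r$, where $r=N_\epsilon(u)-N_0(u)$. Let $R=\|u\|_{X_T}+1$, and choose $\epsilon_0$ so that $\Lambda_RC_R\epsilon_0^\gamma<1$. Take $\epsilon\le\epsilon_0$.

The function $d(t)=\|\ue-u\|_{X_t}$ is continuous, and $d(0)=0$. Whenever $d(t)\le1$, we have $\|\ue\|_{X_t}\le R$, and Lemmas \ref{stab} and \ref{consist} give
\[
d(t)\le\Lambda_R\|r\|_{L^2H}<1.
\]
Hence $d$ never takes the value $1$, and this inequality holds at $t=T$. The two bounds of Lemma \ref{consist} give the two rates. \qed

\section{Existence of Strong Solutions to 3D Navier-Stokes}

\subsection{Proof of Theorem \ref{cauchy}}
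By \eqref{agmon} and the bound $|\ze(v)|\le|v|$, we have $\|N_\epsilon(v)\|^2\le C\|\nabla v\|^3\|Av\|$. So \eqref{lin1} gives
\begin{equation}\label{uniform}
\|\ue\|_{X_t}^2\le\|\nabla u_0\|^2+\frac2\nu\int_0^t\|f\|^2\,ds+C\sqrt t\,\Big(\sup_{s\le t}\|\nabla\ue(s)\|\Big)^3\|\ue\|_{X_t}.
\end{equation}
Under the hypothesis of the theorem, it follows that $\|\ue\|_{X_T}\le R$ for some $R$ independent of $\epsilon$.

The function $u^\delta$ solves the system with parameter $\epsilon$ and force $f+r$, where $r=N_\epsilon(u^\delta)-N_\delta(u^\delta)$. Lemmas \ref{stab} and \ref{consist} give
\[
\|\ue-u^\delta\|_{X_T}\le\Lambda_RC_R(\epsilon^\gamma+\delta^\gamma).
\]
Thus $\ue$ is Cauchy and has a limit $u$ in $X_T$. By \eqref{lip} and Lemma \ref{consist},
\[
\|N_\epsilon(\ue)-N_0(u)\|_{L^2H}\le CR\|\ue-u\|_{X_T}+C_R\epsilon^\gamma\to0.
\]
Hence $u=S(u_0,f-N_0(u))$, which is a strong solution of the NSE.

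Finally, given $R_0>\|\nabla u_0\|$, choose $T$ so small that
\[
\|\nabla u_0\|^2+\frac2\nu\int_0^T\|f\|^2\,ds+C\sqrt T\,R_0^4<R_0^2.
\]
The continuous function $t\mapsto\|\ue\|_{X_t}$ starts below $R_0$. By \eqref{uniform}, it cannot equal $R_0$ at any $t\le T$. \qed

\section{An Energy Equality and a Global Attractor}

\noindent
Here we follow the absorbing set argument of \cite{ELW}, arranged so that uniqueness is needed only for data in $V$.

\subsection{Proof of Theorem \ref{attr}}
Since $\ze(u)$ is parallel to $u$, we have $((\nabla\times u)\times\ze(u))\cdot u=0$ almost everywhere. So \eqref{energy} is \eqref{lin0} with $g=f-N(u)$.

Now let $f\in H$ and $F=\|f\|^2/(\nu\lambda_1)$. Then \eqref{energy} gives
\[
\tfrac{d}{dt}\|u\|^2+\nu\|\nabla u\|^2\le F.
\]
By the Poincar\'e and Gr\"onwall inequalities, $\|u(t)\|^2\le\rho_0:=1+F/(\nu\lambda_1)$ for all $t\ge t_0$, where $t_0$ depends on $u$ only through an upper bound for $\|u(0)\|$. For such $t$, integration over $(t,t+1)$ yields a time $s$ in this interval with $\|\nabla u(s)\|^2\le\rho_1:=(\rho_0+F)/\nu$. Theorem \ref{main}(a),(b), applied from time $s$, shows that $u(t+1)$ lies in
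\[
\mathcal B=\big\{v\in V:\ \|\nabla v\|^2\le(\rho_1+2\|f\|^2/\nu)e^b\big\}.
\]

The set $\mathcal B$ is compact in $H$. By Theorem \ref{main}(b), each $\Sigma(t)$ is continuous on $\mathcal B$ in the topology of $H$. Choose $t_1$ so that $\Sigma(t)\mathcal B\subset\mathcal B$ for all $t\ge t_1$, and let $\mathcal C\subset\mathcal B$ be the closure in $H$ of $\bigcup_{t\ge t_1}\Sigma(t)\mathcal B$. Then $\Sigma(t)\mathcal C\subset\mathcal C$ for $t\ge0$, so the compact sets $\Sigma(t)\mathcal C$ decrease with $t$.

Their intersection $\mathcal A$ is nonempty and compact, and every neighborhood of $\mathcal A$ contains $\Sigma(t)\mathcal C$ for large $t$. It is invariant, because continuous maps commute with decreasing intersections of compact sets. Lastly, $u(t)\in\Sigma(t-t_0-1-t_1)\mathcal C$ for $t\ge t_0+1+t_1$, which gives the uniform attraction. \qed

\section{Conclusions}

\noindent
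Global existence, uniqueness among weak solutions, and continuous dependence for both calmed systems follow from the two inequalities \eqref{invariant} and \eqref{key}. One further estimate, Lemma \ref{stab}, controls the limit $\epsilon\to0$. Compactness enters only for rough data and for the attractor. We do not settle the question, raised in \cite{ELW}, of whether weak solutions with general data in $H$ are unique.

\end{document}
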